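# Sharp slowdown estimates and a one-dimensional shape theorem for the spread of an infection with unequal jump rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Healthy particles ($A$-particles) start from a Poisson configuration on $\mathbb Z^d$ and perform independent simple random walks with jump rate $D_A$. Finitely many infected particles ($B$-particles) are added. These jump at rate $D_B$ and convert every $A$-particle they meet. Let $B(t)$ be the region visited by the infection up to time $t$.

For all $D_A,D_B>0$ and every density we show that, for some $v>0$, the probability that $B(t)$ does not contain $[-vt,vt]^d$ is $e^{-\Theta(\sqrt t)}$ if $d=1$, $e^{-\Theta(t/\log t)}$ if $d=2$, and $e^{-\Theta(t)}$ if $d\ge3$. The same holds for the probability that an $A$-particle remains in this cube. For $d=1$ we deduce a shape theorem and an invariance principle for the front, again for all positive rates. The shape theorem for $d\ge2$ and $D_A\ne D_B$ remains open.

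## 1. Introduction

Place independent Poisson numbers of $A$-particles, of mean $\mu>0$, on the sites of $\mathbb Z^d$, and add a finite, nonempty, nonrandom set of $B$-particles. The two types perform independent continuous-time simple random walks with jump rates $D_A$ and $D_B$. An $A$-particle becomes a $B$-particle as soon as it shares a site with one. Throughout, $D_A,D_B>0$. We write $|\cdot|$ for the sup norm and $\mathcal C(r)=[-r,r]^d$. The set $B(t)$ is the union of the unit cubes centered at the sites visited by $B$-particles during $[0,t]$.

Kesten and Sidoravicius [7] proved that $B(t)$ grows at most linearly, whatever the rates. For $D_A=D_B$ they showed that $P\{\mathcal C(vt)\not\subset B(t)\}\le t^{-K}$ for some $v>0$, every $K$ and all large $t$. In [8] they went on to prove a shape theorem in that case. For the frog model, $D_A=0$, the shape theorem is due to [1, 10].

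When the rates differ, the particle positions are not in equilibrium, and the monotone coupling used in [7, 8] is lost. Linear growth in this case was left open in [7]. It was proved by Dauvergne and Sly [5] for all positive rates and all $d$. Their theorem is an almost sure statement, without a rate.

For $d=1$, Bérard and Ramírez [2] proved a central limit theorem for the front when $D_A=D_B$. They also treated $D_B>D_A$ in a modified model where visited sites stay infectious. They noted that a quantitative lower bound on the speed was the missing ingredient for the original model with $D_B>D_A$. Their results do not cover $D_B<D_A$.

Our first theorem finds the true order of the error probability in the lower bound of [7], for all positive rates. Put
$$
\varphi(t)=\begin{cases}\sqrt t,&d=1,\\ t/\log(e+t),&d=2,\\ t,&d\ge3.\end{cases}
$$

**Theorem 1.** *There is a $v_1>0$, depending only on $d,\mu,D_A,D_B$, with the following property. For some $0<c<C<\infty$ and all large $t$,*
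$$
e^{-C\varphi(t)}\le P\{\mathcal C(v_1t)\not\subset B(t)\}\le e^{-c\varphi(t)},\tag{1.1}
$$
$$
e^{-C\varphi(t)}\le P\{\text{there is an $A$-particle in $\mathcal C(v_1t)$ at time }t\}\le e^{-c\varphi(t)}.\tag{1.2}
$$

The lower bounds hold for every $v_1>0$, so nothing is gained by lowering the speed. The function $\varphi$ is the one that governs the survival of a walk among moving traps [6], and the lower bounds come from that mechanism. The upper bounds are new even for $D_A=D_B$. See [3] for slowdown probabilities in the frog model.

The upper bounds are special cases of a local statement, which says that the infection spreads at a fixed speed from every point it reaches. Let $\mathcal R_v(x,t,T)$ be the event that some $B$-particle is at a space–time point $(y,s)$ with $s\le t-T$ and $|y-x|\le v(t-s)$.

**Theorem 2.** *There are constants $v_2,c,C\in(0,\infty)$, depending only on $d,\mu,D_A,D_B$, such that for all $x\in\mathbb Z^d$ and $t\ge T\ge1$,*
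$$
P\{\mathcal R_{v_2}(x,t,T),\ \text{no $B$-particle visits $x$ during }[t-T,t]\}\le Ce^{-c\varphi(T)},\tag{1.3}
$$
$$
P\{\mathcal R_{v_2}(x,t,T),\ \text{there is an $A$-particle at $x$ at time }t\}\le Ce^{-c\varphi(T)}.\tag{1.4}
$$
*Let $\psi(t)$ be $(\log t)^2$, $\log t\,\log\log t$ or $\log t$, according as $d=1$, $d=2$ or $d\ge3$. Then for each $K$ there is a $C_K$ such that, for large $t$ and outside an event of probability $t^{-K}$, no site visited by a $B$-particle by time $t-C_K\psi(t)$ carries an $A$-particle at time $t$.*

Theorem 3 of [7] is the last assertion for $D_A=D_B$, with $\sqrt{t\log t}$ in place of $\psi(t)$.

In one dimension the local estimates are strong enough to determine the asymptotics. Let $R_t$ be the position of the rightmost $B$-particle.

**Theorem 3.** *Let $d=1$. There are $v_*,\sigma_*\in(0,\infty)$, depending only on $\mu,D_A,D_B$, such that almost surely $R_t/t\to v_*$ and, for every $\varepsilon>0$,*
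$$
\mathcal C((1-\varepsilon)v_*t)\subset B(t)\subset\mathcal C((1+\varepsilon)v_*t)\qquad\text{for all large }t.
$$
*Moreover, $\big(n^{-1/2}(R_{nt}-v_*nt)\big)_{t\ge0}$ converges in law, in the Skorokhod topology, to a Brownian motion with variance $\sigma_*^2$.*

**Remark 1.** We do not prove a shape theorem for $d\ge2$ and $D_A\ne D_B$. The argument for Theorem 3 uses the fact that the front is a single point.

*Some heuristics.* At a site occupied by a $B$-particle the density of $A$-particles is $0$ rather than $\mu$. The deficit must be accounted for by earlier infections, carried to that site by the transition function of the $A$-walk. We apply this observation to the $B$-particle nearest to a given target, at each of $N$ consecutive times. This gives a total deficit $\mu N$.

Infections near the front are of two kinds. The front may run away from the place of infection faster than diffusively. A deterministic argument shows that such infections explain little of the deficit when the front is slow on average. Otherwise the new $B$-particle has a fixed chance of overtaking the front. No particle does overtake the front, so many infections of this second kind are improbable. One infection explains a deficit of order at most $\sum_{n\le N}n^{-d/2}$. A slow front therefore needs about $N/\sum_{n\le N}n^{-d/2}\asymp\varphi(N)$ of them. The argument uses neither monotonicity nor a renormalization scheme.

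The idea of treating the particles not yet reached as a Poisson process on path space comes from earlier work, in particular [5, 11]. The renewal structure used for Theorem 3 is a variant of the one in [2], which builds on [4].

Section 2 contains the construction and two lemmas about infections. The main estimate is proved in Section 3. Theorems 1 and 2 are deduced in Section 4, and Theorem 3 in Section 5.

## 2. Construction and two lemmas on infections

The letters $c,C$ denote positive finite constants which may change from line to line. They depend only on $d,\mu,D_A,D_B$, unless a subscript or the text says otherwise. Write $p^A_u$ and $p^B_u$ for the transition functions of the two walks. For either walk $X$, started at $0$, we use the standard bounds
$$
P\Big\{\sup_{s\le u}|X_s|\ge k\sqrt u\Big\}\le Ce^{-k}\quad(u\ge1),\qquad P\{|X_s|\ge\eta s\text{ for some }s\ge u\}\le C_\eta e^{-c_\eta u},\tag{2.1}
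$$
$$
p_u(z)\le C(1+u)^{-d/2}e^{-|z|/(2\sqrt{1+u})},\qquad p_u(z)\ge c_ku^{-d/2}\quad(u\ge1,\ |z|\le k\sqrt u).\tag{2.2}
$$
Put $G(t)=\sum_{0\le n\le t}(1+n)^{-d/2}$. Then $\varphi(t)\asymp t/G(t)$ for $t\ge1$.

Let $Q$ be the sum over $x\in\mathbb Z^d$ of the laws of the two-sided, right-continuous $A$-walk $\omega:\mathbb R\to\mathbb Z^d$ with $\omega(0)=x$. This measure is invariant under space–time shifts. Its restriction to $\{\omega(t)=z\}$ is the law of a two-sided walk through $(z,t)$. Let $P^B$ be the law of a $B$-walk $\beta$ started at $0$, and let $\Pi$ be a Poisson process with intensity $\Lambda=\mu Q\otimes P^B$.

A particle $(\omega,\beta)\in\Pi$ follows $\omega$ until its infection time $\theta$, and is at $\omega(\theta)+\beta(t-\theta)$ at times $t\ge\theta$. We call $(\omega(\theta),\theta,\beta)$ a *birth*. The initial $B$-particles follow independent $B$-walks.

We take three facts from [7], all valid for unequal rates.

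- Almost surely there are finitely many infections in finite time. This remains true for independent Poisson numbers of $A$-particles with means at most $\mu$ [7, Proposition 4 and Remark 2].
- The process is strong Markov [7, Proposition 3].
- For some $C_1$ and large $t$, the expected number of $B$-particles outside $\mathcal C(C_1t)$ at time $t$ is at most $2N_Be^{-t}$, where $N_B$ is their initial number [7, Theorem 1].

A $B$-particle which has left a cube is outside it at any given later time with probability at least $1/2$. Hence, for large $t$,
$$
P\{\text{a $B$-particle leaves $\mathcal C(C_1t)$ during }[0,t]\}\le4N_Be^{-t}.\tag{2.3}
$$

We also use the multivariate Mecke formula [9, Chapter 4]. For measurable $F\ge0$,
$$
E\sum_{\xi\subset\Pi\text{ finite}}F(\xi,\Pi\setminus\xi)=\sum_{k\ge0}\frac1{k!}\int EF(\{\xi_1,\dots,\xi_k\},\Pi)\,\Lambda(d\xi_1)\cdots\Lambda(d\xi_k).\tag{2.4}
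$$

The *trace* $\mathcal T$ is the set of space–time points occupied by $B$-particles. For any path $\omega$, whether or not it belongs to a particle, let $\theta(\omega)=\inf\{s\ge0:(\omega(s),s)\in\mathcal T\}$. The infimum is attained when it is finite. Define the random measure
$$
\nu(S)=\mu\,Q\{\omega:\theta(\omega)<\infty,\ (\omega(\theta(\omega)),\theta(\omega))\in S\},\qquad S\subset\mathbb Z^d\times[0,\infty).
$$
It is carried by $\mathcal T$ and plays the role of the intensity of births.

**Lemma 1.** *If $(z,t)\in\mathcal T$, then*
$$
\pi_{z,t}(dy,ds):=\mu^{-1}\mathbf 1\{s\le t\}\,p^A_{t-s}(z-y)\,\nu(dy,ds)
$$
*is a probability measure. For $u\ge1$ it satisfies*
$$
\pi_{z,t}\{t-s\le u,\ |y-z|\ge k\sqrt u\}\le Ce^{-k},\qquad\pi_{z,t}\{t-s\ge u,\ |y-z|\ge\eta(t-s)\}\le C_\eta e^{-c_\eta u}.\tag{2.5}
$$

*Proof.* Hold $\mathcal T$ fixed. The set $\{\omega(t)=z\}$ has $Q$-measure one, and $\theta\le t$ on it. By the strong Markov property of $\omega$ at $\theta$, the law of $(\omega(\theta),\theta)$ on this set is $\pi_{z,t}$. The point $(\omega(\theta),\theta)$ lies on a walk run backward from $(z,t)$, so (2.5) follows from (2.1). $\square$

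**Lemma 2.** *Let $V$ be a nonrandom measurable set of triples $(y,s,\beta)$, and let $V(y,s)=P^B\{\beta:(y,s,\beta)\in V\}$. For every $\alpha\ge0$,*
$$
P\Big\{\text{no birth lies in }V,\ \int V(y,s)\,\nu(dy,ds)\ge\alpha\Big\}\le e^{-\alpha}.
$$

*Proof.* Fix the paths of the initial $B$-particles. For a configuration $\eta$ of particles, let $Z(\eta)$ be the set of pairs $(\omega,\beta)$ such that $\omega$ hits the trace generated by $\eta$, first at a point $(y,s)$ with $(y,s,\beta)\in V$. Then $\Lambda(Z(\Pi))=\int V\,d\nu$, and no birth lies in $V$ exactly when $\Pi\cap Z(\Pi)=\varnothing$. Formula (2.4) gives
$$
E\big[e^{\Lambda(Z(\Pi))};\ \Pi\cap Z(\Pi)=\varnothing\big]=E\,\#\{\xi\subset\Pi\text{ finite}:\xi=\Pi\cap Z(\Pi\setminus\xi)\}.
$$
Here we count only those $\xi$ for which $\Pi\setminus\xi$ produces finitely many infections in finite time. By Markov's inequality, it suffices to show that there is at most one such $\xi$.

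Suppose that $\xi\ne\xi'$ both qualify. Let $s$ be the first time at which the path of a member of $\xi\triangle\xi'$ hits the trace of $\Pi\setminus\xi$ or that of $\Pi\setminus\xi'$. This time is finite. Before $s$ the two systems have the same $B$-particles. Their traces also agree at time $s$, because a particle is always infected at a site already occupied by a $B$-particle. The member in question therefore first hits both traces at the same point. So it belongs to both of $Z(\Pi\setminus\xi)$ and $Z(\Pi\setminus\xi')$, or to neither. This contradicts its membership in $\xi\triangle\xi'$. $\square$

## 3. A lower bound for the density of $B$-particles

We measure the density of $B$-particles at $(x,t)$ by
$$
b(x,t)=\int_{s\le t}p^B_{t-s}(x-y)\,\nu(dy,ds).
$$

**Proposition 3.** *There are $v_0\in(0,1/4]$ and $c_0>0$, depending only on $d,\mu,D_A,D_B$, such that for all $x$ and all $t\ge T\ge1$,*
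$$
P\{\mathcal R_{v_0}(x,t,T),\ b(x,t)<c_0\}\le Ce^{-c\varphi(T)}.
$$

We need three lemmas. In all of them $N\ge1$ is an integer, $t_0\ge0$, and $W=\{t_0+1,\dots,t_0+N\}$. The letters $w,w',w_0$ denote powers of $2$. The first two lemmas concern an arbitrary sequence $(\rho_n)_{n\in W}$ of nonnegative numbers, which will later be the distance from a target to the infection.

**Lemma 4.** *Let $k\ge1$ be an integer. For $1\le w\le9N$, let $E_{w,k}$ be the set of $m\in W$ such that $\rho_m>\sqrt{5w}$ and*
$$
\rho_n\le\max\Big\{\sqrt{n-m+4w},\ \rho_m+k\sqrt w-\sqrt{(n-m)^+}\Big\}\qquad\text{for all }n\in W,\ n\ge m-w.\tag{3.1}
$$
*Then $\sum_w\#E_{w,k}\le Ck^2N$.*

*Proof.* This is a packing estimate of Carleson type. Put $\widetilde E_w=\bigcup_{m\in E_{w,k}}[m-w,m]$. In this proof $|\cdot|$ denotes Lebesgue measure.

Fix $m\in E_{w,k}$ and $w'<w$, and let $M=4k^2w'$. Choose $m_1<\dots<m_q$ in $E_{w',k}\cap[m-w,m-M]$ greedily from the left, with gaps at least $M$, so that the intervals $[m_i,m_i+M)$ cover this set. Put $m_{q+1}=m$. Condition (3.1) for $m_i\in E_{w',k}$, with $n=m_{i+1}$, gives
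$$
\rho_{m_{i+1}}\le\max\{\sqrt{5w},\ \rho_{m_i}-k\sqrt{w'}\}.
$$
Since $\rho_m>\sqrt{5w}$, downward induction on $i$ yields $\rho_{m_1}\ge\rho_m+qk\sqrt{w'}$. On the other hand, (3.1) for $m\in E_{w,k}$, with $n=m_1$, gives $\rho_{m_1}\le\rho_m+k\sqrt w$. Thus $q\le\sqrt{w/w'}$, and
$$
|\widetilde E_{w'}\cap[m-w,m]|\le(q+1)(M+w')\le10k^2\sqrt{ww'}.
$$

A minimal subcover of $\widetilde E_w$ by the intervals $[m-w,m]$ has multiplicity at most two, so it has at most $2|\widetilde E_w|/w$ members. Hence
$$
|\widetilde E_w\cap\widetilde E_{w'}|\le20k^2\sqrt{w'/w}\,|\widetilde E_w|.
$$
Summing over $w'<w$, we see that $f=\sum_w\mathbf 1_{\widetilde E_w}$ satisfies $\int f^2\le101k^2\int f$. As $f$ is supported in an interval of length $10N$, the Cauchy–Schwarz inequality gives $\int f\le1010k^2N$. Finally, $\#E_{w,k}\le|\widetilde E_w|$. $\square$

**Lemma 5.** *Let $L,w_0\ge1$, and suppose that $\rho_n\le4vN$ on $W$. Let $F$ be the set of $m\in W$ such that $\rho_m>L$ and*
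$$
\rho_n\le\max\{\sqrt{3(n-m)},\ \rho_m-1\}\qquad\text{for all }n\in W,\ n\ge m+w_0.
$$
*Then $\#F\le w_0\big(1+(4v+3/L)N\big)$.*

*Proof.* Choose $m_1<\dots<m_q$ in $F$ greedily, with gaps $\Delta_i=m_{i+1}-m_i\ge w_0$. Then $\#F\le qw_0$. For each $i<q$, either $\rho_{m_{i+1}}\le\rho_{m_i}-1$, or $L<\rho_{m_{i+1}}\le\sqrt{3\Delta_i}$. In the second case $\rho_{m_{i+1}}\le3\Delta_i/L$. In both cases
$$
\rho_{m_{i+1}}\le\rho_{m_i}-1+3\Delta_i/L.
$$
Summing over $i$ gives $0\le4vN-(q-1)+3N/L$. $\square$

Now fix a target $x'\in\mathbb Z^d$ and a constant $K\ge2$. Let $\rho_n$ be the distance from $x'$ to the nearest $B$-particle at time $n$. For $s\ge t_0-8N$ define
$$
H(y,s)=\max\Big\{n-s:\ n\in W,\ n>s,\ \rho_n\ge\max\{\sqrt{n-s},\ |y-x'|-K\sqrt{n-s}\}\Big\}.\tag{3.2}
$$
Set $H=0$ if there is no such $n$, or if $s<t_0-8N$. Thus $H\le9N$. Informally, $H(y,s)$ is the last age at which a particle born at $(y,s)$ has a fair chance of being closer to $x'$ than the infection actually is.

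**Lemma 6.** *For each $K\ge2$ and $\varepsilon>0$ there is a $w_0\ge4$ such that, uniformly in $x'$, $t_0$ and $N$,*
$$
P\Big\{\rho_{t_0+1}\le N,\ \int_{\{H\ge w_0\}}G(2H)\,d\nu>\varepsilon N\Big\}\le C_{K,\varepsilon}\,e^{-c_{K,\varepsilon}\varphi(N)}.
$$

*Proof.* The increment $\rho_{n+1}-\rho_n$ is at most the number of jumps made during $(n,n+1]$ by a particle nearest to $x'$ at time $n$. These numbers are independent Poisson variables of mean $D_B$. Since $\rho\ge0$, the total decrease of $\rho$ is at most $\rho_{t_0+1}$ plus its total increase. So on $\{\rho_{t_0+1}\le N\}$, apart from an event of probability $Ce^{-cN}$,
$$
\rho_{t_0+1}+\sum_n|\rho_{n+1}-\rho_n|\le C_0N,\qquad C_0=\lceil2+4D_B\rceil.\tag{3.3}
$$

Fix $w$ with $4\le w\le9N$. Divide $W$ into $q=\lceil2N/w\rceil\le11N/w$ blocks of at most $w/2$ consecutive times. Let $n_i$ be the first maximizer of $\rho$ in the $i$th block, and put $r_i=\rho_{n_i}$. Under (3.3), the list $(n_i,r_i)_{i\le q}$ takes at most
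$$
(w/2)^q\,2^q\binom{C_0N+q}{q}\le\exp\big(CNw^{-1}\log w\big)
$$
values. To each possible list attach the nonrandom set
$$
V=\{(y,s,\beta):\ s<n_i\text{ and }|y+\beta(n_i-s)-x'|<r_i\text{ for some }i\}.
$$
If this list is the one that occurs, then no birth lies in $V$.

We claim that in this case $V(y,s)\ge c_K$ whenever $H(y,s)\ge w$. Let $n$ attain the maximum in (3.2), and let $n_i$ be in the same block as $n$. Then $u=n_i-s$ lies between $H/2$ and $3H/2$, and $r_i\ge\rho_n$. Hence
$$
r_i\ge\tfrac12\sqrt u,\qquad|y-x'|\le r_i+2K\sqrt u.
$$
The cube $\{z:|z-x'|<r_i\}$ therefore contains at least $(\sqrt u/2)^d$ sites within distance $(2K+2)\sqrt u$ of $y$. The claim follows from (2.2).

Apply Lemma 2 and sum over the lists and over $w$. For any $\alpha>0$ we find that, apart from an event of probability $C\log(2N)e^{-\alpha}$, (3.3) implies
$$
\nu\{H\ge w\}\le C_K\big(Nw^{-1}\log w+\alpha\big)\qquad\text{for all }4\le w\le9N.
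$$
Summation by parts then gives
$$
\begin{aligned}
\int_{\{H\ge w_0\}}G(2H)\,d\nu&\le G(4w_0)\,\nu\{H\ge w_0\}+\sum_{w_0<w\le9N}\big(G(4w)-G(2w)\big)\nu\{H\ge w\}\\
&\le C_K\Big(N\sum_{w\ge w_0}\frac{G(4w)\log w}{w}+\alpha\,G(36N)\Big).
\end{aligned}
$$
The series over powers of $2$ converges, because $G(4w)\le C\sqrt w$. Take $w_0$ large, and take $\alpha$ to be a small multiple of $N/G(N)$. $\square$

*Proof of Proposition 3.* We choose parameters in the following order: $K\ge2$; then $\varepsilon$ and the corresponding $w_0$ of Lemma 6; then $L\ge2$ and $v=v_0\le1/4$. Finally $N$ will be large.

Let $s^*$ be the first time at which a $B$-particle lies in the cone $\{(y,s):|y-x|\le v(t-s)\}$. On $\mathcal R_v(x,t,T)$ we have $t-s^*\ge T$. It therefore suffices to prove, for each large integer $N\le t/2$, that
$$
P\{2N\le t-s^*<2N+2,\ b(x,t)<c_0\}\le Ce^{-c\varphi(N)},\tag{3.4}
$$
and to sum over $N\ge\lfloor T/2\rfloor$.

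Take $t_0=t-2N$, and assume that $2N\le t-s^*<2N+2$. We discard two events.

- A particle which lies in the cone at time $s^*$, chosen by a fixed rule, moves more than $vN$ during $[s^*,s^*+N+2]$.
- The event in Lemma 6 occurs for some target $x'\in x+\mathcal C(\sqrt N)$.

Once the parameters are fixed, these have total probability at most $Ce^{-c\varphi(N)}$. We show that $b(x,t)\ge c_0$ outside them.

Fix $x'\in x+\mathcal C(\sqrt N)$. Since the first event does not occur,
$$
\rho_n\le v(3N+2)+\sqrt N\le4vN\le N\qquad\text{for }n\in W.
$$
For $m\in W$, let $\gamma_m$ be the position of a $B$-particle nearest to $x'$ at time $m$, and let $\pi_m=\pi_{\gamma_m,m}$. By Lemma 1, the measures $\pi_m$ have total mass $N$. Write $u=m-s$. We assign each point $(y,s)\in\mathcal T$ with $s\le m$ to the first of the following classes that applies:

- (a) $s<t-10N$ or $|y-\gamma_m|>K\sqrt N$;
- (b) $H(y,s)\ge\max\{w_0,u/2\}$;
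- (c) $\rho_m>L\sqrt{1+u}$ and $u\ge2w_0$;
- (d) $\rho_m>L\sqrt{1+u}$ and $u<2w_0$;
- (e) $\rho_m\le L\sqrt{1+u}$.

Outside class (a) we have $u\le9N$. We now bound the mass of each of the first four classes, summed over $m$.

*Class (a).* If $s<t-10N$, then $s<s^*$, so $|y-x|>v(t-s)$. Since $|\gamma_m-x|\le5vN$, it follows that $|y-\gamma_m|\ge vu/2$. Also $u\ge8N$. If instead $s\ge t-10N$, then $u\le9N$. By (2.5), class (a) has total mass at most
$$
N\big(C_ve^{-c_vN}+Ce^{-K/3}\big).
$$

*Class (b).* A point $(y,s)$ can be in this class only for those $m$ with $0\le m-s\le2H(y,s)$. By (2.2), the total mass is at most
$$
C\int_{\{H\ge w_0\}}G(2H)\,d\nu\le C\varepsilon N.
$$

*Class (c).* Let $2w\le u<4w$. Every $n\in W$ with $n\ge m-w$ has $n-s\ge u/2>H(y,s)$, and hence
$$
\rho_n<\max\{\sqrt{n-s},\ |y-x'|-K\sqrt{n-s}\}.\tag{3.5}
$$
Take $n=m$. Since $\rho_m>\sqrt u$, we get $|y-\gamma_m|\ge|y-x'|-\rho_m>K\sqrt w$. So the integer $k$ with $(k-1)\sqrt w<|y-\gamma_m|\le k\sqrt w$ exceeds $K$.

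Now $|y-x'|\le\rho_m+k\sqrt w$, so (3.5) implies (3.1). Also $\rho_m>2\sqrt{2w}>\sqrt{5w}$. Thus $m\in E_{w,k}$. For given $m,w,k$, the points in question have $\pi_m$-mass at most $Ce^{-k/2}$, by (2.5). By Lemma 4, class (c) has total mass at most
$$
\sum_{k>K}Ce^{-k/2}\sum_w\#E_{w,k}\le CN\sum_{k>K}k^2e^{-k/2}.
$$

*Class (d).* The points with $|y-\gamma_m|>K\sqrt{w_0}/2$ have $\pi_m$-mass at most $Ce^{-K/3}$. Suppose that the class contains some other point $(y,s)$. Then $H(y,s)<w_0$, so (3.5) holds for all $n\in W$ with $n\ge m+w_0$. For such $n$,
$$
n-s\le3(n-m),\qquad|y-x'|-K\sqrt{n-s}\le\rho_m-K\sqrt{w_0}/2\le\rho_m-1.
$$
Also $\rho_m>L$, so $m\in F$. By Lemma 5, class (d) has total mass at most
$$
CNe^{-K/3}+w_0\big(1+(4v+3/L)N\big).
$$

The unsubscripted constants in these four bounds do not depend on the parameters. Choosing the parameters in the stated order, we make the sum of the four bounds at most $N/2$. So class (e) has total mass at least $N/2$, for every $x'\in x+\mathcal C(\sqrt N)$.

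Every point of class (e) lies in the box
$$
\mathcal B=\{(y,s):|y-x|\le K_1\sqrt N,\ t-10N\le s\le t-N\},\qquad K_1=K+\sqrt{10}\,L+1.
$$
For such a point $|\gamma_m-x'|\le L\sqrt{1+u}$, so (2.2) gives
$$
p^A_u(\gamma_m-y)\le Ce^{L/2}(1+u)^{-d/2}e^{-|x'-y|/(2\sqrt{1+u})}.
$$
The sum of the right-hand side over all $x'\in\mathbb Z^d$ is at most $C_L$. Summing over the $N$ times $m$ and over the at least $N^{d/2}$ targets $x'$, we obtain
$$
N^{d/2}\cdot N/2\le C_LN\,\nu(\mathcal B).
$$
Finally, $p^B_{t-s}(x-y)\ge c_{K_1}N^{-d/2}$ on $\mathcal B$, by (2.2). Hence $b(x,t)\ge c_0$ for a constant $c_0>0$. This proves (3.4). $\square$

## 4. Proofs of Theorems 1 and 2

*Proof of Theorem 2.* Let $v_2=v_0/4$, and write $\mathcal R=\mathcal R_{v_2}(x,t,T)$. We may assume $T\ge2$. Let $j$ range over the integers in $[0,T/2]$. If $|z-x|\le v_2T$, then $\mathcal R\subset\mathcal R_{v_0}(z,t-j,T/2)$. By Proposition 3, on $\mathcal R$ and apart from an event of probability $Ce^{-c\varphi(T)}$,
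$$
b(z,t-j)\ge c_0\qquad\text{for all such }z\text{ and }j.\tag{4.1}
$$

Fix nonrandom sites $z_j$ with $|z_j-x|\le v_2T$. Let $V$ be the set of $(y,s,\beta)$ such that $y+\beta(t-j-s)=z_j$ for some $j$ with $s\le t-j$. Given the first such coincidence, the expected total number of them is at most $CG(T)$, by (2.2). Therefore
$$
V(y,s)\ge\frac{c}{G(T)}\sum_{j:\,s\le t-j}p^B_{t-j-s}(z_j-y).
$$
Under (4.1) this gives $\int V\,d\nu\ge cT/G(T)$. By Lemma 2,
$$
P\{\mathcal R,\ (z_j,t-j)\notin\mathcal T\text{ for all }j\}\le Ce^{-c\varphi(T)},\tag{4.2}
$$
uniformly in the sequence $(z_j)$. Taking $z_j=x$ proves (1.3).

A particle which is still healthy at time $t$ has no effect on the $B$-particles up to that time. By the one-point case of (2.4), the probability in (1.4) is thus at most
$$
\mu\int_{\{\omega(t)=x\}}P\{\mathcal R,\ \theta(\omega)>t\}\,Q(d\omega).
$$
The paths with $\max_j|\omega(t-j)-x|>v_2T$ contribute at most $Ce^{-cT}$. For the other paths, use (4.2) with $z_j=\omega(t-j)$. This proves (1.4).

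For the last assertion, take $T=C_K\psi(t)$. If $x$ is visited by time $t-T$, then $\mathcal R$ occurs. Sum (1.4) over $x\in\mathcal C(C_1t)$ and use (2.3). $\square$

*Proof of Theorem 1.* Let $v_1=v_2/2$. For large $t$, an initial $B$-particle ensures that $\mathcal R_{v_2}(x,t,t)$ occurs for every $x\in\mathcal C(v_1t+1)$. Summing (1.3) and (1.4) over these $x$ gives the upper bounds.

For the lower bounds, let $v_1>0$ be arbitrary and let the constants depend on $N_B$. Let $\kappa$ be the $Q$-measure of the paths which meet one of the initial $B$-particles during $[0,t]$. Let $Y$ be a simple random walk of rate $D_A+D_B$, and let $r(t)$ be the expected number of sites it visits by time $t$. Then $E\kappa\le N_Br(t)$. The strong Markov property at the first visit to each site gives
$$
2t\ge r(t)\int_0^tP\{Y_s=0\}\,ds\ge c\,r(t)G(t).
$$
So for large $t$, with probability at least $1/4$, we have $\kappa\le C\varphi(t)$ and the initial $B$-particles stay in $\mathcal C(v_1t/2)$ during $[0,t]$.

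Given such paths, no infection occurs by time $t$ with probability $e^{-\mu\kappa}$. In that case $\mathcal C(v_1t)\not\subset B(t)$. Moreover, the number of $A$-particles in $\mathcal C(v_1t)$ at time $t$ is then conditionally Poisson, with mean at least $\mu(\#(\mathcal C(v_1t)\cap\mathbb Z^d)-\kappa)$. This mean tends to infinity, so both lower bounds follow. $\square$

## 5. Proof of Theorem 3

Let $d=1$, and translate so that $R_0=0$. In this section $c$ and $C$ may depend on the initial $B$-particles. We first show that the front advances in every long time window.

**Lemma 7.** *Let $a=v_0/24$. For large $n$ and $4\le h\le n$,*
$$
P\{R_t-R_s<3a(t-s)\text{ for some }s\in[0,n],\ t\ge s+h\}\le Cn^2e^{-c\sqrt h}.
$$

*Proof.* Fix integers $z$ and $t'\ge T\ge2$, and suppose that $R_s=z$ for some $s\le t'-T$. Then $\mathcal R_{v_0}(x,t',T)$ occurs for every $x$ in $I=[z+v_0T/2,\,z+v_0T]$. Apply Proposition 3 to these $x$, and then Lemma 2 to the births which are in $I$ at time $t'$. Apart from an event of probability $Ce^{-c\sqrt T}$, we get $R_{t'}\ge z+v_0T/2$. Apart from a further event of probability $Ce^{-cT}$, a rightmost particle at time $t'$ makes at most $v_0T/4$ jumps in the next unit of time. Then $R_t\ge z+v_0T/4$ for $t\in[t',t'+1]$.

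Given $s$ and $t$ as in the lemma, take $z=R_s$, $t'=\lfloor t\rfloor$ and $T=\lfloor t'-s\rfloor\ge(t-s)/2$. It remains to sum over $|z|\le C_1n$, $T\ge h/2$ and $t'\le n+T+1$, and to use (2.3). $\square$

Call a particle *right* if $\omega(0)>0$. The other particles, including the initial $B$-particles, are *left*. A right particle stays to the right of the front until it is infected. For an initial $B$-particle let $\omega$ be constant, equal to its starting point. Put
$$
U(t)=\sup_{\text{left particles}}\Big(\max_{0\le s\le t}\omega(s)+\max_{0\le s\le t}\beta(s)\Big).
$$
This bounds the positions of the left particles at time $t$, whenever they may have been infected. A first moment bound gives
$$
P\{U(t)>at\text{ for some }t\ge n\}\le Ce^{-cn}.\tag{5.1}
$$

Let $\mathcal F_t$ be generated by the complete data $(\omega,\beta)$ of the left particles, together with the infection times and the trajectories on $(-\infty,t]$ of the right particles infected by time $t$. We use the following form of the Markov property.

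**(M)** *Given $\mathcal F_\sigma$, for a finite stopping time $\sigma$, the infected right particles continue as independent $B$-walks. Independently of these walks, the healthy right particles form a Poisson process with intensity $\Lambda$ restricted to $\{\omega(t)>R_t\text{ for }0\le t\le\sigma\}$.*

To see this, first let $\sigma$ be nonrandom. A finite set $\xi$ is the set of right particles infected by time $\sigma$ exactly when two conditions hold. All its members are infected by time $\sigma$ in the system with no other right particles. All other right particles stay to the right of the front of that system during $[0,\sigma]$. The first condition, and that front, involve only trajectories up to time $\sigma$. So (2.4) gives (M). The usual approximation from above extends it to stopping times.

*Regeneration times.* For $\tau>0$ let $\ell_\tau(t)=R_\tau+a(t-\tau)$. Call a right particle *old* if it is infected before $\tau$, and *new* otherwise. We say that $\tau$ is a *regeneration time* if the following hold.

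- (R1) $R_t<\ell_\tau(t)$ for $0\le t<\tau$.
- (R2) For $t>\tau$, both $U(t)$ and the positions of all old particles are less than $\ell_\tau(t)$.
- (R3) Every new particle has $\omega(t)>\ell_\tau(t)$ for all $t\in(-\infty,\tau)$.
- (R4) At each time $t\ge\tau$, some infected new particle is at or to the right of $\lfloor\ell_\tau(t)\rfloor$.

By (R1), regeneration times are jump times of $R$. We list them as $\tau_1<\tau_2<\cdots$.

The *reference system* consists of a Poisson process with intensity $\Lambda$ restricted to $\{\omega(t)>at\text{ for all }t<0\}$. Its particles at the origin are infected at time $0$, and no other $B$-particles are added. Write $P^*$ for its law and $R^*$ for its front, with $R^*=-\infty$ if nothing is infected. Let
$$
\mathcal S=\{R^*_t\ge\lfloor at\rfloor\text{ for all }t\ge0\}.
$$

Suppose that (R1)–(R3) hold. After time $\tau$, the left and old particles are never above $\lfloor\ell_\tau\rfloor$, and they are strictly below it at the moments when it increases. Distinct particles almost surely do not jump simultaneously. So these particles have no effect on the new ones, up to and including the first time at which (R4) fails. Consequently, (R4) holds if and only if the new particles, seen from $(R_\tau,\tau)$, satisfy $\mathcal S$. In that case $R_{\tau+t}=R_\tau+R^*_t$ for all $t\ge0$.

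**Lemma 8.** $\delta:=P^*(\mathcal S)>0$.

*Proof.* For a finite nonempty configuration $\eta$ of $B$-particles, let $P_\eta$ govern the system started from $\eta$, with independent Poisson($\mu$) numbers of $A$-particles to the right of $\max\eta$ and none elsewhere. Replacing the means $\mu$ by $\mu f(y)$ gives an equivalent law, provided that
$$
0<f\le1,\qquad\sum_y(1-f(y))<\infty.\tag{5.2}
$$
Indeed, the density is $e^{\mu\sum(1-f(y))}\prod_yf(y)^{N(y)}$, where $N(y)$ is the number of particles at $y$, and this is almost surely positive.

By Lemma 7 and (5.1), there is a $t_*\ge1$ such that, with positive probability, $R_t\ge3at$ and $U(t)\le at$ for all $t\ge t_*$. On this event, deleting the left particles at time $t_*$ does not change the front. By (M), the healthy right particles at time $t_*$ are conditionally Poisson, with means $\mu f(y)$ satisfying (5.2). There are only countably many $\eta$, so some $\eta$ has
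$$
P_\eta\{R_t\ge a(t+1)\text{ for all }t\ge0\}>0.
$$
Translating $\eta$ to the right preserves this, so we may assume that $\eta$ lies in $[1,\infty)$.

In the reference system, the following has positive probability. The number of particles at the origin at time $0$ equals the number in $\eta$. During $[0,1]$ these particles jump only to the right, meet no other particle, and end in the configuration $\eta$. Given this event and their paths, the other particles at time $1$ are again Poisson, with means satisfying (5.2). Since $\lfloor at\rfloor=0$ on $[0,1]$, the lemma follows. $\square$

**Lemma 9.** *On $\{\tau_j<\infty\}$, condition on $\tau_j$, on the left particles and on the particles which are old at $\tau_j$. Then the new particles, seen from $(R_{\tau_j},\tau_j)$, have law $P^*(\,\cdot\mid\mathcal S)$. If all the $\tau_j$ are finite, the pieces*
$$
(R_{\tau_j+t}-R_{\tau_j})_{0\le t\le\tau_{j+1}-\tau_j},\qquad j\ge1,
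$$
*are i.i.d., and their law does not depend on the initial $B$-particles.*

*Proof.* Fix the left particles. Let $\xi$ be a finite set of right particles. Call $(\xi,\tau)$ *admissible* if the following hold in the system whose only right particles are those of $\xi$.

- All members of $\xi$ are infected before $\tau$.
- Conditions (R1) and (R2) hold at $\tau$.
- Exactly $j-1$ times $\tau'<\tau$ satisfy (R1)–(R3) and the part of (R4) with $t<\tau$.

Let $\mathcal N$ be the set of pairs $(\omega,\beta)$ with $\omega(t)>\ell_\tau(t)$ for all $t<\tau$. All of them are right particles, because $\ell_\tau(0)>0$.

We claim that $\tau_j=\tau$, with old set $\xi$, if and only if $(\xi,\tau)$ is admissible and the other right particles lie in $\mathcal N$ and satisfy $\mathcal S$ when seen from $(R_\tau,\tau)$. Particles in $\mathcal N$ do not affect the evolution before $\tau$, so only the count of earlier regeneration times needs comment. If $\tau'<\tau$, then $\ell_{\tau'}<\ell_\tau$ by (R1) at $\tau$. So particles in $\mathcal N$ automatically satisfy (R3) at $\tau'$, and (R4) at $\tau$ implies the part of (R4) at $\tau'$ with $t\ge\tau$. This proves the claim.

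Now sum over $\xi$, and over the countably many admissible $\tau$, using (2.4). The shift of $\Lambda|_{\mathcal N}$ is the intensity of the reference system, whatever $(\xi,\tau)$ is. Hence the expectation of a function of $(\xi,\tau_j)$ times a function $g$ of the shifted new particles has the form
$$
(\text{a factor not depending on }g)\times E^*[g;\mathcal S].
$$
This is the first assertion.

The pieces before $\tau_j$ are determined by the conditioning. If $\tau>\tau_j$ satisfies the inequality in (R1) on $[\tau_j,\tau)$, then $\ell_\tau>\ell_{\tau_j}$. The rest of (R1) is then automatic. So is (R2) for $U$ and for the particles which are old at $\tau_j$. Thus the later regeneration times, seen from $\tau_j$, are fixed functions of the shifted new particles. The second assertion follows. $\square$

**Proposition 10.** *For large $n$, the probability that $[n/4,n]$ contains no regeneration time is at most $Ce^{-n^c}$.*

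*Proof.* Let $h=\lceil n^\varepsilon\rceil$, with a small $\varepsilon>0$ to be chosen, and let $t_j=jh^2$. Let $\Omega_n$ be the event that all of the following hold.

- (G1) $R_t-R_s\ge3a(t-s)$ for $s\in[0,n]$ and $t\ge s+h$. Also $R_t\le C_1n$ for $t\le n$, and $U(t)\le at$ for $t\ge h$.
- (G2) For each right particle with $\omega(0)\le n^2$, both $|\omega(t)-\omega(s)|$ and $|\beta(t)-\beta(s)|$ are at most $h+a|t-s|/2$, for $s\in[0,n]$ and all $t$ in their domains.
- (G3) Each particle with $\omega(0)>n^2$ has $\omega(t)>C_1n+a\min\{t,0\}$ for all $t\le n$.
- (G4) At no time $t_j\in[0,n]$ is a site of $[-n^2,n^2]$ occupied by more than $h$ of the paths $\omega$ of $\Pi$.

Lemma 7, (2.3), (5.1) and union bounds give $P(\Omega_n^c)\le Cn^3e^{-c\sqrt h}$.

Consider the indices $j$ with $[t_j,t_{j+1}]\subset[n/4,n]$. There are at least $n/(2h^2)$ of them. Let $\sigma=\sigma_j$ be the first time after $t_j$ which satisfies (R1). Fix $\lambda>0$ such that $e^{\lambda(\beta(t)-at)}$ is a supermartingale. Call $j$ *ready* if
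$$
\sigma\le t_j+h,\qquad U(t)<\ell_\sigma(t)\text{ for all }t\ge\sigma,\qquad\sum_ie^{-\lambda(R_\sigma-X_i)}\le h^3,
$$
where the $X_i$ are the positions at time $\sigma$ of the infected right particles. This event belongs to $\mathcal F_\sigma$.

*Step 1: on $\Omega_n$, every $j$ is ready.* By (G1), the value of $R_s-as$ at $s=t_j+h$ exceeds all its values on $[0,t_j]$. So its first maximizer in $[0,t_j+h]$ comes after $t_j$ and satisfies (R1). The condition on $U$ follows from $R_\sigma\ge3a\sigma$.

By (G1), (G3) and (G4), at most $n^2h$ right particles are infected by time $\sigma$, and they all satisfy (G2). One infected at a time $\theta\le\sigma-h/a$ has
$$
X_i\le R_\theta+h+a(\sigma-\theta)/2\le R_\sigma-h.
$$
One infected later which has $X_i>R_\sigma-h$ satisfies $|\omega(t_j)-R_\sigma|\le5h$, by (G2). By (G4), there are at most $11h^2$ of these. The sum is therefore at most $11h^2+n^2he^{-\lambda h}\le h^3$.

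*Step 2: a trial at a ready index.* Put $z=R_\sigma$, and let $k$ be the least integer with $h^3e^{-\lambda k/2}\le1/2$. Thus $k\le C\log h$. Since $U(\sigma)<z$, there is an infected right particle at $z$. Choose one and call it the leader. Consider three events.

1. The next $k$ jumps of the leader are to the right, each after a waiting time at most $1$. Let $\tau$ be the time of the last of them, and let $\ell(t)=z+k+a(t-\tau)$. After $\tau$ the leader stays strictly below $\ell$.
2. The other right particles infected by time $\sigma$ stay strictly below $z+k/2+a(t-\sigma)$ for all $t\ge\sigma$.
3. No right particle which is healthy at time $\sigma$ has $\omega(t)\le\ell(t)$ for any $t<\tau$.

We condition on $\mathcal F_\sigma$ and use (M). The first event has probability at least $e^{-Ck}$. The second is independent of it and has probability at least $1/2$, by the supermartingale inequality. Given the futures of the infected particles, the number of particles violating the third is Poisson. Such a particle has $\omega(\sigma)>z$ and $\omega(t)\le z+k+a\min\{t-\sigma,0\}$ for some $t\le\sigma+k$. So the mean is at most $Ck$, and the third event has conditional probability at least $e^{-Ck}$.

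Since $a\le1/2$ and $\tau\le\sigma+k$, we have $\ell(t)\ge z+k/2+a(t-\sigma)$. On the three events, all $B$-particles are therefore strictly below $\ell$ before time $\tau$, and no right particle is infected during $(\sigma,\tau)$. So (R1)–(R3) hold at $\tau$, with $\ell_\tau=\ell$. The new particles, seen from $(R_\tau,\tau)$, have conditional law $P^*$. Hence (R4) holds with conditional probability $\delta$. We conclude that, if $j$ is ready,
$$
P\{[t_j,t_j+2h]\text{ contains a regeneration time}\mid\mathcal F_{\sigma_j}\}\ge h^{-C_2},\tag{5.3}
$$
where $C_2$ does not depend on $\varepsilon$.

*Step 3: separating the trials.* Let $A_j$ be the event that some $\tau\in[t_j,t_j+2h]$ satisfies all of the following:

- (R1), and the condition on $U$ in (R2);
- the rest of (R2), and (R4), for $t\le t_{j+1}$;
- (R3) for the particles infected by time $t_{j+1}$.

Then $A_j\in\mathcal F_{t_{j+1}}$, and $A_j$ contains the event in (5.3). Conditioning successively on the $\mathcal F_{t_j}$, we obtain
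$$
P\{\text{every $j$ is ready and no $A_j$ occurs}\}\le(1-h^{-C_2})^{n/(2h^2)}.
$$
For small $\varepsilon$ this is at most $e^{-\sqrt n}$.

It remains to check that, on $\Omega_n$, the time $\tau$ in $A_j$ is a regeneration time. Let $t\ge t_{j+1}$, so that $t-\tau\ge h^2-2h$. By (G2), the old particles are at or below $R_\tau+h+a(t-\tau)/2<\ell_\tau(t)$. This gives (R2). By (G1), $R_t>\ell_\tau(t)$, so the rightmost $B$-particle is new. This gives (R4).

Finally, suppose that a new particle has $\omega(t)\le\ell_\tau(t)$ for some $t<\tau$. By (G1) and (G3), it has $\omega(0)\le n^2$. Then (G2) gives $\omega(\tau)\le R_\tau+h$, and hence
$$
\omega(t_{j+1})\le R_\tau+2h+a(t_{j+1}-\tau)/2<R_{t_{j+1}}.
$$
The particle is thus infected by time $t_{j+1}$, which $A_j$ excludes. This gives (R3). $\square$

*Proof of Theorem 3.* By Proposition 10, all the $\tau_j$ are almost surely finite. Applying it to $n$ and to $n/5$ shows that $\tau_2$ has moments of every order. By (2.3),
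$$
P\Big\{\sup_{t\le\tau_2}|R_t|>C_1n\Big\}\le P\{\tau_2>n\}+4N_Be^{-n},
$$
so this supremum also has moments of every order.

The pieces in Lemma 9 are therefore i.i.d., with square-integrable duration $\Delta\tau$, displacement $\Delta R$ and oscillation. The strong law and the invariance principle for renewal–reward processes give the asserted limits for $R_t$, with
$$
v_*=\frac{E\,\Delta R}{E\,\Delta\tau}\ge a,\qquad\sigma_*^2=\frac{E(\Delta R-v_*\Delta\tau)^2}{E\,\Delta\tau}.
$$
These constants do not depend on the initial $B$-particles. The variable $\Delta R$ is an integer. The variable $\Delta\tau$ is a jump time of $R^*$, and its law has no atoms, since $R^*$ almost surely does not jump at a given time. Hence $\sigma_*^2>0$.

By reflection, the leftmost $B$-particle has velocity $-v_*$. Both fronts move by unit steps, so they visit every site they pass. The finitely many sites between their starting points are eventually visited, by Theorem 1. The inclusions for $B(t)$ follow. $\square$

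## References

[1] Alves, O. S. M., Machado, F. P. and Popov, S. Yu. (2002). The shape theorem for the frog model. *Ann. Appl. Probab.* **12** 533–546.

[2] Bérard, J. and Ramírez, A. F. (2016). Fluctuations of the front in a one-dimensional model for the spread of an infection. *Ann. Probab.* **44** 2770–2816.

[3] Can, V. H., Kubota, N. and Nakajima, S. (2026). Upper tail large deviation for the first passage time in the frog model on $\mathbb Z^d$ with $d\ge2$. arXiv:2610.14678.

[4] Comets, F., Quastel, J. and Ramírez, A. F. (2009). Fluctuations of the front in a one dimensional model of $X+Y\to2X$. *Trans. Amer. Math. Soc.* **361** 6165–6189.

[5] Dauvergne, D. and Sly, A. (2021). Spread of infections in a heterogeneous moving population. arXiv:2105.11947.

[6] Drewitz, A., Gärtner, J., Ramírez, A. F. and Sun, R. (2012). Survival probability of a random walk among a Poisson system of moving traps. In *Probability in Complex Physical Systems*. Springer. arXiv:1010.3958.

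[7] Kesten, H. and Sidoravicius, V. (2005). The spread of a rumor or infection in a moving population. *Ann. Probab.* **33** 2402–2462.

[8] Kesten, H. and Sidoravicius, V. (2008). A shape theorem for the spread of an infection. *Ann. of Math.* **167** 701–766.

[9] Last, G. and Penrose, M. (2018). *Lectures on the Poisson Process.* Cambridge Univ. Press.

[10] Ramírez, A. F. and Sidoravicius, V. (2004). Asymptotic behavior of a stochastic combustion growth process. *J. Eur. Math. Soc.* **6** 293–334.

[11] Sly, A. (2021). On one-dimensional multi-particle diffusion limited aggregation. In *In and Out of Equilibrium 3: Celebrating Vladas Sidoravicius* 755–774. Birkhäuser.
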